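\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{parskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\NN{\mathcal{N}}
\def\re{\mathop{\rm Re}\nolimits}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}
\renewcommand{\phi}{\varphi}

\title{Invariant subspaces of the Volterra operator of a measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper decides whether the operator of indefinite integration with respect to a finite measure on $[0,1]$ is always unicellular. It is not, and we determine exactly which measure classes contain a counterexample: those with a purely atomic interval that has neither a first nor a last atom. For every other class we show that the invariant subspaces are the obvious ones. The same holds for every measure whose $k$th largest atom has mass $o(k^{-2})$. Both directions use a transform analogous to the Kriete--Trutt transform for the Ces\`aro operator.
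\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a finite positive Borel measure on $[0,1]$ and let $1\leq p<\infty$. The subject of this paper is the {\em Volterra operator of $\mu$},
$$(V_\mu f)(x):=\int_{[0,x)}f\,d\mu,\quad f\in L^p(\mu).$$
We write $m(t):=\mu(\{t\})$, and $\mu_c$ denotes the continuous part of $\mu$. A {\em cut} of an interval $I$ is a partition $I=L\cup R$ in which every point of $L$ lies to the left of every point of $R$. Each cut of $[0,1]$ gives a {\em standard} invariant subspace
$$\NN_L:=\{f\in L^p(\mu): f=0 \mbox{ a.e.\ on } L\}.$$
An operator is {\em unicellular} if its closed invariant subspaces are totally ordered by inclusion. In particular, $V_\mu$ is unicellular if it has only the standard ones. Here is the classical answer to a question of Gelfand.

\begin{Theorem}[Agmon \cite{Ag}, Brodskii \cite{Br}, Donoghue \cite{Don}]\label{classical}
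If $\mu$ is Lebesgue measure, then every closed invariant subspace of $V_\mu$ on $L^2(\mu)$ is standard.
\end{Theorem}

Kalisch \cite{Ka} showed that this is equivalent to the Titchmarsh convolution theorem. A change of variable extends it to all measures without atoms. Atoms cannot be removed in this way, and they can be arranged in any countable order. For instance, atoms with masses $m_n$, $n\in\Z$, placed in increasing order, turn $V_\mu$ on $L^2(\mu)$ into the triangular matrix
\begin{equation}\label{matrix}
\big[\,a_{ij}\,\big]_{i,j\in\Z},\qquad a_{ij}=\sqrt{m_im_j}\ \mbox{ for } i>j,\qquad a_{ij}=0\ \mbox{ for } i\leq j.
\end{equation}

Does Theorem \ref{classical} hold for every $\mu$? The question belongs to the study of totally ordered invariant subspace lattices in \cite{Ro} and \cite{RR}. The closest earlier work is that of Barr\'ia \cite{Ba}, who treated Lebesgue measure with finitely many atoms added. Lattices with infinitely many gaps were obtained from other operators by Harrison and Longstaff \cite{HL}, Domar \cite{Dom}, and Barr\'ia and Davidson \cite{BD}. To our knowledge the question for $V_\mu$ itself has remained open.

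The answer turns on the following notion. An interval $J\subset[0,1]$ is {\em critical} for $\mu$ if $\mu_c(J)=0$ and $J$ contains atoms, but no first atom and no last atom. This depends only on the class of $\mu$ under mutual absolute continuity.

In Theorem \ref{standard} we prove that all invariant subspaces are standard when there is no critical interval, whatever the number and size of the atoms. This covers Lebesgue measure plus an arbitrary finite atomic measure. Critical intervals are also harmless if the $k$th largest mass in each of them is $o(k^{-2})$. In Theorem \ref{counter} we prove that the atoms in {\em any} critical interval can be given new masses for which $V_\mu$ is not unicellular. So the question has a negative answer, already for the matrices \eqref{matrix}, and Corollary \ref{main} identifies all the measure classes in which it fails.

Our method has parallels in the work of Gallardo-Guti\'errez, Partington, and Ross \cite{GPR} on the Ces\`aro operator (see also \cite{GP}). They replace the operator by a one-parameter family with the same invariant subspaces, which brings in Domar's theorems of Titchmarsh type. They also use the transform of Kriete and Trutt \cite{KT} to pass to a space of analytic functions in which zeros can be divided out. That transform pairs a sequence with the numbers $\prod_{k\leq n}(1-\lambda/k)$, the Taylor coefficients of $(1-z)^\lambda$. In \S\ref{transform} we replace the numbers $1/k$ by the masses of $\mu$, taken in their order on the line. Invariance then becomes a bound on the product of two transforms in a half-plane.

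In \S\ref{entire} and \S\ref{positive} we deduce a Titchmarsh theorem from this bound. The idea of playing two entire functions against each other comes from the proof of de Branges's ordering theorem \cite[Thm.~35]{dB}; see also \cite{ABB}. In \S\ref{zeros} and \S\ref{negative} we obtain the counterexamples by exchanging zeros between the two transforms, which leaves their product unchanged.

\section{A transform of Kriete--Trutt type}\label{transform}

For an interval $I\subset[0,1]$, write $I_{<x}:=I\cap[0,x)$, and define $I_{\leq x}$, $I_{>x}$, $I_{\geq x}$ in the same way. Put
$$E_I(z):=e^{\mu_c(I)z}\prod_{t\in I}(1+m(t)z).$$
Sort the $n$-tuples of distinct points of $I$ by the number of their entries that are atoms. This shows that the $n$th Taylor coefficient of $E_I$ is the product measure of $\{t_1<\cdots<t_n\}\subset I^n$. For $f,g\in L^1(\mu)$ define the entire functions
\begin{gather*}
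F_I(z):=\int_I f(y)E_{I_{>y}}(z)\,d\mu(y),\qquad G_I(z):=\int_I g(x)E_{I_{<x}}(z)\,d\mu(x),\\
\Phi_I(z):=\iint_{x,y\in I,\ y<x}f(y)g(x)E_{(y,x)}(z)\,d\mu(y)\,d\mu(x).
\end{gather*}
By Fubini's theorem,
\begin{equation}\label{series}
\Phi_{[0,1]}(z)=\sum_{n\geq0}z^n\int g\,V_\mu^{n+1}f\,d\mu,\qquad F_I(z)=\sum_{n\geq0}z^n\int_I V_\mu^nf\,d\mu,
\end{equation}
the second formula holding when $f$ vanishes to the left of $I$. The reflection $x\mapsto1-x$ interchanges $f,F,L$ with $g,G,R$. We will use this symmetry freely.

We need some estimates. Clearly
\begin{equation}\label{lower}
|E_I(z)|\geq e^{\mu_c(I)\re z}\geq1\quad(\re z\geq0),\qquad E_I(r)\geq1+r\mu(I)\quad(r\geq0).
\end{equation}
Let $\Lambda(r):=\frac12\sum_t\log(1+r^2m(t)^2)$. Then $\Lambda(r)=o(r)$ and
$$\int_0^\infty\frac{\Lambda(r)}{r^2}\,dr=\frac\pi2\sum_tm(t)<\infty.$$
With $a:=\max(\re z,0)$ we have $|1+mz|^2\leq(1+2am)(1+m^2|z|^2)$. Since $\sum_t\log(1+2am(t))=o(a)$ as $a\to\infty$, for each $\epsilon>0$ there is a $C_\epsilon$, independent of $I$, such that
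\begin{equation}\label{upper}
|E_I(z)|\leq C_\epsilon\exp\big((\mu_c(I)+\epsilon)a+\Lambda(|z|)\big).
\end{equation}
In particular, $F_I$, $G_I$, and $\Phi_I$ are $O(e^{\Lambda(|z|)})$ in the left half-plane.

For $\re z\geq0$ we have
\begin{equation}\label{quot}
\frac{F_I}{E_I}=\int_I\frac{f(y)}{E_{I_{\leq y}}}\,d\mu(y),\qquad \frac{G_I}{E_I}=\int_I\frac{g(x)}{E_{I_{\geq x}}}\,d\mu(x),
\end{equation}
and we set
$$\Psi_I:=\iint_{x,y\in I,\ x\leq y}\frac{f(y)g(x)}{E_{[x,y]}}\,d\mu(y)\,d\mu(x).$$

\begin{Proposition}\label{basic}
Let $I=L\cup R$ be a cut and let $\re z\geq0$.
\begin{enumerate}
\item[(a)] $G_I/E_L=G_R+G_L/E_L$ and $F_I/E_R=F_L+F_R/E_R$.
\item[(b)] $F_IG_I/E_I=\Phi_I+\Psi_I$.
\item[(c)] The functions $F_I/E_I$, $G_I/E_I$, and $\Psi_I$ are bounded by $\|f\|_1$, $\|g\|_1$, and $\|f\|_1\|g\|_1$, respectively. They tend to zero along the positive axis. If $\mu_c(I)=0$, they tend to zero as $z\to\infty$ in the closed right half-plane.
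\end{enumerate}
\end{Proposition}

\begin{proof}
Part (a) holds because $E_I$ is multiplicative in $I$. For (b), observe that $E_{I_{>y}}E_{I_{<x}}/E_I$ equals $E_{(y,x)}$ if $y<x$ and $1/E_{[x,y]}$ if $x\leq y$.

The bounds in (c) follow from \eqref{lower}. The intervals $I_{\leq y}$, $I_{\geq x}$, and $[x,y]$ have positive measure for almost all $x$ and $y$ in the domains of integration. So \eqref{lower} and dominated convergence give the first limit. When $\mu_c(I)=0$, use instead that $|E_{I'}(z)|\geq m(t)|z|$ whenever $t\in I'$.
\end{proof}

Finally, suppose that $\mu_c(I)=0$ and $E_I(\zeta)\neq0$. Then
\begin{equation}\label{tele}
(z-\zeta)\int_I\frac{E_{I_{<x}}(z)}{E_{I_{\leq x}}(\zeta)}\,d\mu(x)=\frac{E_I(z)}{E_I(\zeta)}-1
=(z-\zeta)\int_I\frac{E_{I_{>x}}(z)}{E_{I_{\geq x}}(\zeta)}\,d\mu(x).
\end{equation}
For finitely many atoms both sums telescope, and the general case follows by dominated convergence.

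\section{Entire functions in a half-plane}\label{entire}

Write $M(r,h):=\max_{|z|=r}|h(z)|$. We use the following estimate of Carleman and Tsuji \cite[Thm.~III.68]{Ts}. Let $h$ be a nonconstant entire function, let $c>0$, and let $\Omega$ be a component of $\{|h|>c\}$. Let $\theta(t)$ be the angular measure of $\Omega\cap\{|z|=t\}$, with $\theta(t):=\infty$ if the whole circle lies in $\Omega$. Then there are constants $r_0$ and $C$ such that, for large $r$,
\begin{equation}\label{tsuji}
\log\log M(r,h)\geq\pi\int_{r_0}^{r/2}\frac{dt}{t\,\theta(t)}-C.
\end{equation}

\begin{Lemma}\label{one}
Let $h$ be entire with $\log M(r,h)\leq o(r)$. If $h$ is bounded on $\{\re z\geq A\Lambda(|z|)\}$ for some $A\geq0$, then $h$ is constant.
\end{Lemma}

\begin{proof}
Suppose not, and take $c$ larger than the bound. For large $t$,
$$\theta(t)\leq\pi+2\arcsin(A\Lambda(t)/t)\leq\pi(1+A\Lambda(t)/t).$$
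Thus $\pi/\theta(t)\geq1-A\Lambda(t)/t$. Since $\Lambda(t)/t^2$ is integrable, \eqref{tsuji} gives $\log\log M(r,h)\geq\log r-O(1)$, a contradiction.
\end{proof}

\begin{Lemma}\label{two}
Let $h_1$ and $h_2$ be entire with $\log M(r,h_j)\leq o(\sqrt r)$. If $\min(|h_1|,|h_2|)$ is bounded for $\re z\geq0$, then one of the two functions is constant.
\end{Lemma}

\begin{proof}
Suppose not, and take $c$ larger than the bound. The corresponding components $\Omega_1$ and $\Omega_2$ do not meet in the right half-plane. Hence, if $\theta_1(t)=\infty$ then $\theta_2(t)\leq\pi$, and vice versa. If both are finite, then $\theta_1(t)+\theta_2(t)\leq3\pi$. In every case $\pi/\theta_1(t)+\pi/\theta_2(t)\geq1$. Adding the two estimates \eqref{tsuji} shows that $\log M(r,h_1)\log M(r,h_2)$ is at least a positive multiple of $r$, a contradiction.
\end{proof}

Lemma \ref{one} lets us recover $g$ from its transform.

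\begin{Proposition}\label{inj}
Let $I=L\cup R$ be a cut with $\mu(L)>0$. If $G_I$ is constant, then $g=0$ a.e.\ on $R$.
\end{Proposition}

\begin{proof}
Let $I=L'\cup R'$ be any cut with $R'\subset R$. By Proposition \ref{basic} and \eqref{lower}, the function $G_{R'}=G_I/E_{L'}-G_{L'}/E_{L'}$ is bounded in the right half-plane and tends to zero along the positive axis. By \eqref{upper} and Lemma \ref{one}, it vanishes identically. Therefore $\int_{R'}g\,d\mu=G_{R'}(0)=0$ for every such $R'$, and the result follows.
\end{proof}

\section{When the invariant subspaces are standard}\label{positive}

Say that the atoms in an interval are {\em small} if their masses, listed in decreasing order as $m_1\geq m_2\geq\cdots$, satisfy $k^2m_k\to0$. Here is our version of the Titchmarsh theorem.

\begin{Theorem}\label{titch}
Suppose that the atoms in each critical interval of $\mu$ are small. Let $f,g\in L^1(\mu)$ satisfy $\int g\,V_\mu^nf\,d\mu=0$ for all $n\geq1$. Then, for each cut of $[0,1]$, either $f=0$ a.e.\ on the left part or $g=0$ a.e.\ on the right part.
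\end{Theorem}

\begin{proof}
Suppose this fails for some cut, and assume that $\|f\|_1=\|g\|_1=1$. Let $J$ be the interval of those $s$ for which $f$ is not a.e.\ zero on $[0,s]$ and $g$ is not a.e.\ zero on $[s,1]$. Then $f=0$ a.e.\ to the left of $J$ and $g=0$ a.e.\ to the right of $J$. Consequently,
\begin{equation}\label{full}
\mbox{neither $f$ on $J_{\leq s}$ nor $g$ on $J_{\geq s}$ is a.e.\ zero, for any $s\in J$.}
\end{equation}
Since $J$ meets both parts of the given cut, $\mu|_J$ is nonzero and is not a single point mass. By \eqref{series} we have $\Phi_J=\Phi_{[0,1]}=0$, and so
\begin{equation}\label{key}
F_JG_J/E_J=\Psi_J\quad\mbox{for }\re z\geq0.
\end{equation}

{\em First, $\mu_c(J)=0$.} Suppose that $\tau:=\mu_c(J)>0$. The functions $F_J/E_J$ and $G_J/E_J$ are bounded by one in the right half-plane. By \eqref{key} and \eqref{lower}, their product is bounded by $e^{-\tau\re z}$. In the canonical factorization of bounded analytic functions \cite[Ch.~II]{Ga}, the exponents of the factors $e^{-az}$ add under multiplication. So one of the two functions is bounded by $e^{-\tau\re z/2}$, and by symmetry we may take it to be $G_J/E_J$.

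Choose a cut $J=L\cup R$ with $\mu_c(R)=\tau/4$. By Proposition \ref{basic} and \eqref{upper},
$$|G_R(z)|\leq1+e^{-\tau\re z/2}|E_R(z)|\leq1+Ce^{-\tau\re z/8+\Lambda(|z|)},\quad\re z\geq0.$$
Together with \eqref{upper} in the left half-plane, this allows us to apply Lemma \ref{one}, and so $G_R$ is constant. Cut $R$ into two parts of positive measure. Proposition \ref{inj} now contradicts \eqref{full}.

{\em Second, $J$ is critical.} Suppose that $J$ has a first atom $t$. By \eqref{full}, $f(t)\neq0$. Proposition \ref{basic}, applied to the cut $J_{\leq t}\cup J_{>t}$, gives
$$\frac{F_J(z)}{E_J(z)}=\frac{f(t)m(t)+o(1)}{1+m(t)z}\quad\mbox{as $z\to\infty$ with $\re z\geq0$}.$$
Since $\Psi_J=o(1)$, \eqref{key} shows that $G_J(z)=o(|z|)$ there. Lemma \ref{one}, applied to $(G_J(z)-G_J(0))/z$, shows that $G_J$ is constant. By Proposition \ref{inj}, $g=0$ a.e.\ on $J_{>t}$. This interval contains an atom, which contradicts \eqref{full}. By symmetry, $J$ has no last atom either.

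{\em Finally, the atoms in $J$ cannot be small.} If they are, then $\sum_k\log(1+m_kr)=o(\sqrt r)$, because $\sum_k\log(1+\epsilon^2r/k^2)\leq\pi\epsilon\sqrt r$ for each $\epsilon>0$. Cut $J=L\cup R$ at an atom. Then $\log M(r,F_L)$ and $\log M(r,G_R)$ are at most $o(\sqrt r)$. By Proposition \ref{basic} and \eqref{key},
$$\Big|F_L+\frac{F_R}{E_R}\Big|\,\Big|G_R+\frac{G_L}{E_L}\Big|\leq1,\quad\re z\geq0,$$
and so $\min(|F_L|,|G_R|)\leq2$ there. By Lemma \ref{two}, one of $F_L$ and $G_R$ is constant. Both $L$ and $R$ contain infinitely many atoms, so Proposition \ref{inj}, or its reflection, contradicts \eqref{full}.

The last two steps are incompatible with the hypothesis on $\mu$.
\end{proof}

\begin{Theorem}\label{standard}
Suppose that $\mu$ has no critical interval or, more generally, that the atoms in each critical interval are small. Then every closed invariant subspace of $V_\mu$ on $L^p(\mu)$, $1\leq p<\infty$, is standard.
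\end{Theorem}

\begin{proof}
Let $\M$ be such a subspace. Let $L$ be the set of $s$ for which every $f\in\M$ vanishes a.e.\ on $[0,s]$, and put $R:=[0,1]\setminus L$. Then $\M\subset\NN_L$.

Suppose that $g\in L^{p'}(\mu)$ annihilates $\M$. Theorem \ref{titch} shows that $g=0$ a.e.\ on $(s,1]$ for each $s\in R$. Thus $g=0$ a.e.\ on $R$, except possibly when $R$ has a least point $t$ which is an atom. In that case some $f\in\M$ has $f(t)\neq0$, and $0=\int fg\,d\mu=f(t)g(t)m(t)$ forces $g(t)=0$. So $g$ annihilates $\NN_L$, and $\M=\NN_L$ by the Hahn--Banach theorem.
\end{proof}

\begin{Corollary}
The operator $V_\mu$ is unicellular in each of the following cases:
\begin{enumerate}
\item[(a)] $\mu_c$ gives positive mass to every nondegenerate interval;
\item[(b)] the atoms are well ordered, from left to right or from right to left;
\item[(c)] $\sum_t\sqrt{m(t)}<\infty$.
\end{enumerate}
\end{Corollary}

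\section{Transforms with prescribed zeros}\label{zeros}

We now prepare the counterexamples. The plan is to begin with $g$ supported on the left of a cut and $f$ supported on the right, so that $\Phi=0$ for a trivial reason. We then multiply $G$ by a meromorphic function $W^*/W$ and divide $F$ by it. For this to work, $G$ must vanish at the zeros of $W$ and $F$ at the zeros of $W^*$. We also need $W^*/W=1$ at the points $-1/m(t)$ for most of the atoms $t$. This section arranges both conditions.

We use a classical formula \cite[Thm.~4.1.1]{Bo}. If $0<\rho<1$ and the positive numbers $r_k$ satisfy $\#\{k:r_k\leq r\}\sim\Delta r^\rho$, then for each fixed $|\theta|<\pi$,
\begin{equation}\label{boas}
\sum_k\log\Big(1+\frac{re^{i\theta}}{r_k}\Big)\sim\frac{\pi\Delta}{\sin\pi\rho}\,e^{i\rho\theta}r^\rho\quad\mbox{as }r\to\infty.
\end{equation}
From now on, $\rho:=0.99$ and
$$w_k:=k^{1/\rho}e^{3\pi i/4},\qquad W(z):=\prod_{k\geq1}\Big(1-\frac z{w_k}\Big),\qquad W^*(z):=\overline{W(\bar z)}.$$
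The function $\vartheta(x):=-\arg W(-x)$, $x\geq0$, is continuous and strictly increasing from $\vartheta(0)=0$. By \eqref{boas},
$$\vartheta(x)\sim\frac{\pi\sin(3\pi\rho/4)}{\sin\pi\rho}\,x^\rho.$$
Define $x_n$ by $\vartheta(x_n)=n\pi$, and put
$$D_-(z):=\prod_{k\geq1}\Big(1+\frac z{x_{2k}}\Big),\qquad D_+(z):=\prod_{k\geq1}\Big(1+\frac z{x_{2k-1}}\Big).$$
These functions have order $\rho$. Since $W(-x_n)$ is real, the function
\begin{equation}\label{S}
S:=\frac{W^*-W}{D_-D_+}
\end{equation}
is entire and not identically zero. An entire quotient of functions of order at most $\rho$ has order at most $\rho$, so this is true of $S$. We apply \eqref{boas} once more, with $\Delta=\sin(3\pi\rho/4)/(2\sin\pi\rho)$, to get
$$\lim_{k\to\infty}\frac{\log|D_\pm(w_k)|}k=\frac{\pi\sin(3\pi\rho/2)}{4\sin^2\pi\rho}<-700.$$
Thus
\begin{equation}\label{decay}
|D_\pm(w_k)|=|D_\pm(\overline{w_k})|\leq Ce^{-700k}.
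\end{equation}

Let $\omega(z):=\exp(-\sqrt{1-z})$. Let $\mathcal X$ be the Banach space of functions $u=\omega h$, where $h$ is bounded and analytic for $\re z<0$, with $\|u\|:=\|h\|_\infty$. Such a $u$ decays faster than every power of $z$. Integrals over $i\R$ will be oriented upwards. By Cauchy's theorem, for every polynomial $P$,
\begin{equation}\label{cauchy}
\int_{i\R}uP\,d\zeta=0\qquad\mbox{and}\qquad\int_{i\R}\frac{u(\zeta)P(\zeta)}{z-\zeta}\,d\zeta=0\quad(\re z>0).
\end{equation}

For $D=D_\pm$ and $u\in\mathcal X$ define
$$Y(z):=\frac1{2\pi i}\int_{i\R}u(\zeta)\,\frac{D(z)-D(\zeta)}{(z-\zeta)D(\zeta)}\,d\zeta,\qquad
H(z):=\frac1{2\pi i}\int_{i\R}\frac{u(\zeta)}{D(\zeta)}\,\frac{d\zeta}{z-\zeta}.$$
The telescoping identity \eqref{tele}, applied to the factors of $D$, bounds the quotient in the first integral by a constant times $D(|z|)$. So $Y$ is entire of order at most $\rho$. By \eqref{cauchy} and Cauchy's formula,
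\begin{equation}\label{Y}
Y=DH\quad(\re z>0),\qquad Y=u+DH\quad(\re z<0).
\end{equation}

\begin{Proposition}\label{prescribe}
There is a $u_-\in\mathcal X$ whose function $Y_-$, formed with $D_-$, vanishes at every $w_k$ but not identically. Likewise there is a $u_+\in\mathcal X$ whose function $Y_+$, formed with $D_+$, vanishes at every $\overline{w_k}$ but not identically.
\end{Proposition}

\begin{proof}
The two proofs are the same, so take $D=D_-$ and call its zeros $\xi_1,\xi_2,\ldots$. Let $B_k$ be the Blaschke product for the left half-plane with zeros $\xi_1,\ldots,\xi_k$ and $w_l$, $l\neq k$.

At $w_k$, the factor belonging to $\xi_i$ has modulus at least $\tan(\pi/8)>1/3$. The factor belonging to $w_l$ has modulus at least $e^{-\psi(l/k)}$, where
$$\psi(t):=\log\frac{t^{1/\rho}+1}{|t^{1/\rho}-1|}.$$
Since $\psi$ increases on $(0,1)$ and decreases on $(1,\infty)$,
$$\sum_{l\neq k}\psi(l/k)\leq k\int_0^\infty\psi(t)\,dt=k\pi\tan\frac{\pi\rho}2<200k.$$
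Also $|\omega(w_k)|=e^{-o(k)}$. Hence the functions $\phi_k:=\omega B_k/(\omega B_k)(w_k)$ satisfy $\|\phi_k\|\leq Ce^{202k}$.

The functionals $\lambda_k(u):=H(w_k)$ are uniformly bounded on $\mathcal X$, because $|D|\geq1$ on $i\R$ and $\re w_k\leq-1/\sqrt2$. By \eqref{decay} we can choose $N$ so that the operator
$$\mathcal Ku:=\sum_{k>N}D(w_k)\lambda_k(u)\,\phi_k$$
has norm less than one on $\mathcal X$. Suppose that $v\in\mathcal X$ vanishes at every $w_l$, and let $u:=(I+\mathcal K)^{-1}v$. By \eqref{Y},
$$Y(w_k)=v(w_k)=0\quad(k>N),\qquad Y(\xi_i)=u(\xi_i)=v(\xi_i)\quad(i\leq N+1).$$

Now let $B$ be the Blaschke product with zeros $w_l$, $l\geq1$, and take
$$v(z)=\omega(z)B(z)\sum_{i=0}^Nc_i(1-z)^{-i}.$$
Some nonzero vector $(c_0,\ldots,c_N)$ satisfies the $N$ remaining linear conditions $Y(w_k)=0$, $k\leq N$. For this vector, $v$ cannot vanish at all of $\xi_1,\ldots,\xi_{N+1}$. Thus $Y$ is not identically zero.
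\end{proof}

\section{The role of critical intervals}\label{negative}

\begin{Theorem}\label{counter}
Let $J$ be a critical interval for a finite measure $\nu$. There is a finite measure $\mu$, equivalent to $\nu$ and equal to $\nu$ outside $J$, such that $V_\mu$ is not unicellular on $L^p(\mu)$ for any $1\leq p<\infty$. The $k$th largest mass of $\mu$ in $J$ is $O(k^{-1.01})$.
\end{Theorem}

\begin{proof}
Fix an atom $t_0\in J$ and put $L:=J_{\leq t_0}$ and $R:=J_{>t_0}$. Then $L$ has no first atom and $R$ has no last atom. Let $q:=1.01$, so that $q\rho<1$, and let
$$P_j(z):=\prod_{i=1}^j(1+i^{-q}z),\qquad P_0:=1.$$

{\em The masses.} We will select atoms $s_1>s_2>\cdots$ of $L$ which eventually pass below every atom of $L$. These are called {\em heavy}, and $s_j$ receives the mass $j^{-q}$. The other atoms of $L$ are called {\em light}, and they receive the masses $b_k:=1/x_{2k}$, each exactly once. With $u_-$ from Proposition \ref{prescribe}, put
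$$C_j:=\frac1{2\pi}\int_{i\R}|\zeta\,u_-(\zeta)P_j(\zeta)|\,|d\zeta|.$$
We require that
\begin{equation}\label{late}
\mbox{the light atoms in $L_{\leq s_j}$ have total mass at most $1/(jC_j)$.}
\end{equation}

To arrange this, enumerate the atoms of $L$ as $y_1,y_2,\ldots$ and let
$$\beta(s):=\sum_{i:\,y_i\leq s}b_{\lceil i/2\rceil}.$$
Then $\beta(s)\to0$ as $s$ passes below every atom. So we can choose the $s_j=y_{i_j}$ successively with $i_j\geq2j$ and $\beta(s_j)\leq1/(jC_j)$. Give the remaining atoms the masses $b_1,b_2,\ldots$ in the order of the enumeration. At most half of $y_1,\ldots,y_i$ are heavy, so a light $y_i$ has mass at most $b_{\lceil i/2\rceil}$. This proves \eqref{late}.

Treat $R$ in the reflected way, using $u_+$, the light masses $1/x_{2k-1}$, and heavy atoms $s_1'<s_2'<\cdots$ with masses $j^{-q}$. This defines $\mu$. Since $x_n$ is comparable to $n^{1/\rho}$, the masses have the stated size. For $I\subset J$, let $D_I$ be the product of the factors of $E_I$ that come from light atoms. Thus $D_L=D_-$ and $D_R=D_+$.

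We now construct a bounded function $g$, supported on the atoms of $J$.

{\em The function $g$ on $L$.} Let $x\in L$ be an atom and let $j$ be the number of heavy atoms in $L_{>x}$. Define
$$g(x):=\frac1{2\pi i}\int_{i\R}\frac{u_-}{D_-}\,E_{L_{>x}}\,d\zeta=\frac1{2\pi i}\int_{i\R}\frac{u_-P_j}{D_{L_{\leq x}}}\,d\zeta.$$
If $j=0$, then $|g(x)|\leq\frac1{2\pi}\int_{i\R}|u_-|\,|d\zeta|$. If $j\geq1$, then $x<s_j$. For every interval $I\subset L_{\leq s_j}$, \eqref{late} gives
\begin{equation}\label{near}
\Big|\frac1{D_I(\zeta)}-1\Big|\leq\frac{|\zeta|}{jC_j},\quad\zeta\in i\R,
\end{equation}
because each factor $1/(1+b\zeta)$ has modulus at most one and differs from one by at most $b|\zeta|$. Together with \eqref{cauchy}, this yields $|g(x)|\leq1/j$. So $g$ is bounded on $L$.

Let $I:=L_{\geq s_j}$ and $\re z>0$. Use the second identity in \eqref{tele}, with $z$ and $\zeta$ interchanged, and then \eqref{Y}. This gives
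$$\int_I\frac{g(x)}{E_{L_{\geq x}}(z)}\,d\mu(x)=\frac{Y_-(z)}{D_-(z)}-\frac1{2\pi i\,E_I(z)}\int_{i\R}\frac{u_-(\zeta)P_j(\zeta)}{D_{L_{<s_j}}(\zeta)}\,\frac{d\zeta}{z-\zeta}.$$
By \eqref{cauchy} and \eqref{near}, the last term has modulus at most $1/(j\re z)$. Letting $j\to\infty$ and recalling \eqref{quot}, we obtain
\begin{equation}\label{GL}
G_L/E_L=Y_-/D_-.
\end{equation}

{\em The function $g$ on $R$.} By Proposition \ref{prescribe}, $T:=SY_-/W$ is a nonzero entire function of order at most $\rho$. We expand $K:=D_+T$ in an interpolation series of Newton type. Let $x\in R$ be an atom and let $j$ be the number of heavy atoms in $R_{\leq x}$. The function
$$\frac K{E_{R_{\leq x}}}=\frac{T\,D_{R_{>x}}}{P_j}$$
has no poles other than $-1,-2^q,\ldots,-j^q$. Define
$$g(x):=\frac1{2\pi i}\oint\frac{K(\zeta)}{E_{R_{\leq x}}(\zeta)}\,d\zeta,$$
the integral being taken over any circle about the origin that surrounds these points. In particular, $g(x)=0$ if $j=0$.

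Fix $\sigma$ with $\rho<\sigma<1/q$, and let $r_j:=3j^q$ for $j\geq1$. On the circle $|\zeta|=r_j$ we have $|P_j(\zeta)|\geq2^j$ and $|D_{R_{>x}}(\zeta)|\leq D_+(r_j)$. Hence
\begin{equation}\label{newton}
\Big|\frac{K(\zeta)}{E_{R_{\leq x}}(\zeta)}\Big|\leq2^{-j}\exp(Cr_j^\sigma)=2^{-j+o(j)},\quad|\zeta|=r_j,
\end{equation}
uniformly in $x$. So $g$ is bounded on $R$.

Let $I:=R_{\leq s_j'}$ and $|z|<r_j$. The first identity in \eqref{tele}, multiplied by $K(\zeta)$, remains valid at the removable singularities. Therefore
$$\int_Ig(x)E_{R_{<x}}(z)\,d\mu(x)=K(z)-\frac{E_I(z)}{2\pi i}\oint_{|\zeta|=r_j}\frac{K(\zeta)}{E_I(\zeta)}\,\frac{d\zeta}{\zeta-z}.$$
For fixed $z$ the last term tends to zero, by \eqref{newton}. Thus
\begin{equation}\label{GR}
G_R=D_+\,\frac{SY_-}W=\frac{Y_-}{D_-}\Big(\frac{W^*}W-1\Big),
\end{equation}
where the second equality is \eqref{S}.

{\em The function $f$.} Carry out the reflected construction, with $Y_+$ in place of $Y_-$ and $-SY_+/W^*$ in place of $T$. It produces a bounded function $f$, supported in $J$, with
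\begin{equation}\label{FF}
\frac{F_R}{E_R}=\frac{Y_+}{D_+},\qquad F_L=-D_-\,\frac{SY_+}{W^*}=\frac{Y_+}{D_+}\Big(\frac W{W^*}-1\Big).
\end{equation}

{\em The invariant subspace.} Combining Proposition \ref{basic}(a) with \eqref{GL}, \eqref{GR}, and \eqref{FF}, we find that for $\re z>0$,
$$\frac{G_J}{E_L}=\frac{G_L}{E_L}\cdot\frac{W^*}W,\qquad\frac{F_J}{E_R}=\frac{F_R}{E_R}\cdot\frac W{W^*}.$$
The two extra factors cancel in the product, and Proposition \ref{basic}(b) gives
$$\Phi_J=\frac{F_R}{E_R}\cdot\frac{G_L}{E_L}-\Psi_J.$$
By Proposition \ref{basic}(c), the right side is bounded in the right half-plane and tends to zero along the positive axis. By \eqref{upper} and Lemma \ref{one}, $\Phi_J=0$. Since $f$ and $g$ vanish off $J$, \eqref{series} says that $g$ annihilates the invariant subspace
$$\M:=\overline{\operatorname{span}}\{V_\mu^nf:n\geq1\}\subset L^p(\mu).$$

The entire functions $G_R$ and $F_L$ have zeros but do not vanish identically, so neither is constant. It follows that $g$ is not a.e.\ zero on $R$, and hence $\NN_{[0,t_0]}\not\subset\M$. By \eqref{series}, it also follows that $\int_LV_\mu^nf\,d\mu\neq0$ for some $n\geq1$, and hence $\M\not\subset\NN_{[0,t_0]}$. So $V_\mu$ is not unicellular.
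\end{proof}

Theorems \ref{standard} and \ref{counter} together give the classification announced in the introduction.

\begin{Corollary}\label{main}
Let $\nu$ be a finite positive Borel measure on $[0,1]$ and let $1\leq p<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] $V_\mu$ is unicellular on $L^p(\mu)$ for every finite measure $\mu$ equivalent to $\nu$.
\item[(b)] For every such $\mu$, all closed invariant subspaces of $V_\mu$ are standard.
\item[(c)] $\nu$ has no critical interval.
\end{enumerate}
\end{Corollary}

\begin{Corollary}
There is a summable positive sequence $(m_n)_{n\in\Z}$ for which the matrix \eqref{matrix} is not unicellular on $\ell^2(\Z)$. The corresponding matrices indexed by $\mathbb N$ are unicellular for every summable positive sequence.
\end{Corollary}

\section{Some final remarks}

How close to the classical Volterra operator can a counterexample be? On $L^2(\mu)$ one has
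$$(V_\mu+V_\mu^*)f=\int f\,d\mu-mf.$$
So the real part of $V_\mu$ is of trace class and has at most one positive eigenvalue. Theorem \ref{counter} shows that this does not force the invariant subspaces to be totally ordered, even when the resolvent has zero exponential type.

Corollary \ref{main} classifies measure classes, and we do not have a criterion for an individual measure with a critical interval. In particular, we have not found the sharp rate of decay. Masses $m_k=o(k^{-2})$ give a unicellular operator in every arrangement, while masses $m_k=O(k^{-1.01})$ need not. We made no attempt to optimize the second exponent.

\end{document}
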